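# Blow-up beyond the exponent 1/3 in the dyadic Navier–Stokes model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The viscous Katz–Pavlović model blows up when its dissipation exponent satisfies α < 1/3. The Onsager value 1/3 has been conjectured to be the threshold, and Zhang recently proved this for shell ratios Λ > 2^{3/2}. We show that the conjecture is false for general shell ratios. For an open interval of ratios, the unforced model blows up from finitely supported non-negative data with α > 1/3. The singularity is strictly rougher than Onsager's scaling, with or without viscosity. The proof uses no computer assistance.

## 1. Introduction

For Λ > 1, α ≥ 0 and ν ≥ 0, the Katz–Pavlović (or Desnyansky–Novikov) model is

$$
\dot u_n=-\nu\Lambda^{2\alpha n}u_n+\Lambda^n u_{n-1}^2-\Lambda^{n+1}u_nu_{n+1}\quad(n\ge0),\qquad u_{-1}=0. \tag{1}
$$

A solution is *smooth* if all the norms $\|u\|_q^2=\sum_n\Lambda^{2qn}u_n^2$ are locally bounded in time. Smooth solutions are unique, by Gronwall's inequality in the norm $\sup_n\Lambda^n|u_n|$.

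### Previous results

For ν > 0 the following is known.

- Katz and Pavlović [10] proved blow-up for α < 1/4.
- Cheskidov [4] proved blow-up from large non-negative data for α < 1/3, and global regularity for α ≥ 1/2.
- Barbato, Morandin and Romito [2] proved regularity of non-negative solutions for 2/5 ≤ α < 1/2, with $\Lambda=2^{1/\alpha}$.
- Zhang [14] proved regularity for smooth non-negative data whenever α ≥ 1/3 and $4\alpha-1>\log2/(2\log\Lambda)$. Thus 1/3 is the exact threshold when $\Lambda>2^{3/2}$. That paper leaves open whether a restriction on Λ is needed.

To my knowledge, no blow-up for (1) was known with α ≥ 1/3. The recent blow-up results in [6, 11, 13] concern other nonlinearities.

The exponent 1/3 comes from the Kolmogorov–Onsager spectrum $u_n\sim\Lambda^{-n/3}$. Cheskidov, Dai and Friedlander [5] conjecture that "solutions of the viscous dyadic model cannot have a blow-up worse than Onsager's". Cheskidov and Zaya [7] conjecture that inviscid solutions have Onsager's regularity at all positive times. We show that both statements fail for an interval of shell ratios.

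### New results

**Theorem 1.** *There are $\alpha_0>1/3$ and a non-empty open interval $I\subset(1,\infty)$ with the following property. For each $\Lambda\in I$ there is $s\in(0,1/3)$ such that, for every $\alpha\in[0,\alpha_0]$ and every $\nu\ge0$, some finitely supported non-negative datum generates a smooth solution of (1) on a bounded interval $[0,T)$ with*

$$
\sup_{n,\ t<T}\Lambda^{sn}u_n(t)<\infty,\qquad \lim_{n\to\infty}\Lambda^{sn}u_n(T^-)\in(0,\infty). \tag{2}
$$

*In particular, $\|u(t)\|_q\to\infty$ as $t\uparrow T$ for every $q\ge s$.*

By Zhang's theorem, $I\subset(1,2^{3/2})$. Theorem 1 shows that the restriction on Λ in that theorem cannot be removed. Our argument is topological and does not give numerical values for $I$ or $\alpha_0$. In particular, it does not decide the case Λ = 2.

Put $x_n=\Lambda^{n+2}u_n$, $\kappa=\Lambda^{-2}$ and $\sigma=\Lambda^{2\alpha}$. Then (1) becomes

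$$
\dot x_n=-\nu\sigma^nx_n+Q_\kappa(x)_n,\qquad Q_\kappa(x)_n=x_{n-1}^2-\kappa x_nx_{n+1}. \tag{3}
$$

We consider (3) for all $n\in\mathbb Z$. Let $0\le\kappa<1$ and $\mu=e^\varepsilon>1$, and write $f_\pm(\xi)=f(\xi\pm\varepsilon)$. A **pulse** is a non-zero $C^1$ solution of

$$
y'=y-y_-^2+\kappa\,yy_+,\qquad y(\pm\infty)=0. \tag{4}
$$

Each pulse gives a self-similar solution of (3) with ν = 0:

$$
X_n(t)=(1-t)^{-1}\,y\big(n\varepsilon+\log(1-t)\big). \tag{5}
$$

The decisive parameter is

$$\eta=\kappa\mu^3.$$

Onsager's scaling corresponds to η = 1.

**Theorem 2.**

*(a) On some non-empty open interval of $\kappa\in(0,1)$ there are pulses with $\eta>1$, with $\mu$ depending continuously on $\kappa$.*

*(b) For every $\kappa\in(0,1/8]$ there is a pulse with $\mu\le2$.*

**Theorem 3.** *Suppose a pulse exists with parameters $\kappa=\Lambda^{-2}$ and $\mu$. Let $s=1-\log\mu/\log\Lambda$, $0\le\alpha<(1-s)/2$ and $\nu\ge0$. Then some finitely supported non-negative datum generates a smooth solution of (1) on a bounded interval $[0,T)$ satisfying (2).*

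These two theorems imply Theorem 1. Indeed, η > 1 is equivalent to $s<1/3$, hence to $(1-s)/2>1/3$. Shrinking the interval gives a uniform $\alpha_0$. The energy $\sum u_n^2$ is non-increasing, so (2) forces $s>0$. The divergence of the norms follows from Fatou's lemma.

Theorems 2(b) and 3 also give blow-up with exact power-law asymptotics for every $\Lambda\ge2^{3/2}$.

### Method and credit

A related argument appears in the analysis of stationary solutions by Barbato, Bianchi, Flandoli and Morandin [1, §6]. They divide out the expected power law, prove that the normalized amplitudes are monotone, and combine this with the telescoping identity for the energy flux.

We apply that flux identity to blow-up profiles. Starting from an explicit pulse at κ = 0, we show that monotonicity cannot be lost while η ≤ 1. Telescoping identities show that the resulting monotone profiles form a compact set. A curve of pulses cannot end inside this set, so it must cross into η > 1.

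The description of shell-model blow-up by travelling waves goes back to Dombre and Gilson [9] and was developed by Mailybaev [12]. Kim [11] made it rigorous, with computer assistance, for the inviscid GOY and Sabra models. That work also uses a return map on two-sided sequences, and tail estimates like those in Lemma 4. Our parity argument comes from the analytic bifurcation theory of Dancer [8] and Buffoni–Toland [3]. Theorem 3 is proved by the Lyapunov–Perron method.

## 2. Basic properties of pulses

For a pulse, set $y^*(\xi)=\sup_{[\xi,\infty)}y$ and $a(\xi)=e^{-\xi}y(\xi)$.

**Lemma 4.** *Every pulse is positive and satisfies*

$$
y(\xi)\le\int_0^\infty e^{-r}y(\xi+r-\varepsilon)^2\,dr,\qquad y^*(\xi)\le y^*(\xi-\varepsilon)^2. \tag{6}
$$

*Moreover, $y(\xi)\le C\exp(-c\,2^{\xi/\varepsilon})$ for some $C,c>0$, and $a$ has a finite positive limit at $-\infty$.*

*Proof.* Variation of constants from $+\infty$ gives

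$$
y(\xi)=\int_0^\infty y(\xi+r-\varepsilon)^2\exp\Big(-r-\kappa\int_0^r y_+(\xi+r')\,dr'\Big)dr .
$$

Thus $y\ge0$. If $y(\xi)=0$, then $y$ vanishes on $[\xi-\varepsilon,\infty)$, and by iteration everywhere. Hence $y>0$, and (6) follows. Iterating (6) from a point where $y^*<1$ gives the decay at $+\infty$.

Let $\mathcal Af(\xi)=\int_0^\infty e^{-r}f(\xi+r-\varepsilon)\,dr$. Since $y\le1/6$ near $-\infty$, (6) gives $y\le Ce^{2\xi/3}+\frac16\mathcal Ay$ on $\mathbb R$. Also $\mathcal A1=1$ and $\mathcal Ae^{2\xi/3}\le3e^{2\xi/3}$. Iteration yields $y\le2Ce^{2\xi/3}$.

Consequently $a'=O(e^{\xi/3})$, and $a(-\infty)$ exists. It is positive because $(\log a)'\le\kappa y_+$, which is integrable. ∎

Pulses are $C^\infty$ by (4). Define

$$
\Gamma=y_-^2/y,\qquad w=\kappa y_+,\qquad H=\Gamma-w=1-y'/y=-a'/a .
$$

All three tend to 0 at $-\infty$. We use three identities. The first is (4) rewritten for $a$:

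$$
\begin{aligned}
-a'&=\mu^{-2}e^\xi\,(a_-^2-\eta aa_+)\\
&=\mu^{-2}e^\xi\big[(1-\eta)a_-^2+\eta a_-(a_--a)+\eta a(a_--a_+)\big].
\end{aligned} \tag{7}
$$

Next, $\Gamma'=\Gamma(1+H-2H_-)$ and $w'=w(1-H_+)$ give

$$
\begin{aligned}
H'&=H(1-H)+2\Gamma(H-H_-)+w(H_+-H)\\
&=H+\Gamma(H-2H_-)+wH_+ .
\end{aligned} \tag{8}
$$

Finally, let $\Pi=yy_-^2$ be the energy flux. Then $(e^{-2\xi}y^2)'=-2e^{-2\xi}(\Pi-\kappa\Pi_+)$. Integrating and telescoping, we get

$$
y(\xi)^2=2\int_0^\infty k(r)e^{-2r}\,\Pi(\xi+r)\,dr,\qquad
k(r)=\begin{cases}1,&r<\varepsilon,\\ 1-\eta/\mu,&r\ge\varepsilon.\end{cases} \tag{9}
$$

Here $2\int_0^\infty ke^{-2r}dr=1-\kappa$, and $k>0$ when η ≤ 1.

## 3. Monotone profiles

Call a pulse **admissible** if

$$
\eta\le1,\qquad H\ge0,\qquad \min(H,1)\ \text{is non-decreasing}.
$$

For such a pulse, $a$ is non-increasing and $y$ is unimodal. We first show that these monotonicity properties are automatically strict.

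**Lemma 5.** *For an admissible pulse, $H>0$ everywhere, and $H=1$ at exactly one point $\xi_*$. Moreover, $H'>0$ on $(-\infty,\xi_*]$ and $H>1$ on $(\xi_*,\infty)$.*

*Proof.* Suppose $a'(\xi)=0$. By (7), $a_-^2=\eta aa_+$ at ξ. Since $a$ is positive and non-increasing and η ≤ 1, it is constant on $[\xi-\varepsilon,\xi+\varepsilon]$. Repeating the argument makes $a$ constant on $\mathbb R$, which is impossible. So $H>0$.

At a maximum of $y$ we have $H=1$. Let $\xi_*$ be the first point where $H=1$. For $\xi\le\xi_*$, admissibility gives $H_-\le H\le H_+$. All three terms in the first line of (8) are then non-negative. The first is positive for $\xi<\xi_*$, and the second is positive at $\xi_*$. Thus $H'>0$ on $(-\infty,\xi_*]$.

On $[\xi_*,\infty)$ we have $H\ge1$, so $y$ is non-increasing there. Therefore Π is non-increasing on $[\xi_*+\varepsilon,\infty)$. It is also positive and tends to 0. Differentiating (9) gives $y'<0$, that is $H>1$, on $[\xi_*+\varepsilon,\infty)$.

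Finally, a point of $(\xi_*,\xi_*+\varepsilon)$ with $H=1$ would be a local minimum of $H$. But (8) gives $H'\ge2\Gamma(1-H_-)>0$ at such a point. ∎

We call an admissible pulse *normalized* if $\xi_*=0$, or equivalently $y'(0)=0$.

**Lemma 6 (openness).** *Let $y$ be admissible. Let $y_j$ be pulses with $\eta_j\le1$ such that $y_j\to y$ uniformly and $(\kappa_j,\mu_j)\to(\kappa,\mu)$. Then $y_j$ is admissible for large $j$.*

*Proof.* Translate so that $\xi_*=0$. Choose $\delta\in(0,1)$ with

$$
3\varepsilon\delta<1,\qquad (1-e^{-\varepsilon}+\delta^2)^{-1}-\delta>1 .
$$

These inequalities also hold with $\varepsilon_j$ for large $j$. Choose $R>1+\varepsilon$ so that $y_j\le\delta$ on $\{|\xi|\ge R\}$ for large $j$.

By (4), $y_j\to y$ in $C^1$, so $H_j=\Gamma_j-w_j\to H$ in $C^1_{\rm loc}$. By Lemma 5 there is $b\in(0,1)$ such that, for large $j$,

$$
H_j>0\ \text{on }[-2R,2R],\qquad H_j'>0\ \text{on }[-2R,b],\qquad H_j>1\ \text{on }[b,2R].
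$$

Fix such a $j$ and drop it from the notation. It remains to treat the two tails.

*Left tail.* Put $p=-a'=Ha$ and $m=\sup_{\xi\le-R}\max(-p,0)$, which is finite. Then $p\ge-m$ on $(-\infty,-R+\varepsilon]$. For $\xi\le-R$, (7) gives

$$
p(\xi)\ge\frac{\eta y_-}{\mu}\int_{\xi-\varepsilon}^{\xi}p+\frac{\eta y}{\mu^2}\int_{\xi-\varepsilon}^{\xi+\varepsilon}p\ \ge\ -3\varepsilon\delta m .
$$

Hence $m=0$, and $H\ge0$ on $(-\infty,-R]$.

Up to the first point where $H=1$, the function $y$ increases, so $H\le\Gamma\le y$. That point therefore lies to the right of $-R$. On $(-\infty,-R]$ we thus have $0\le H<1$ and $w\le\Gamma\le\delta$. There (8) gives

$$
H'(\xi)\ge2\Gamma\int_{\xi-\varepsilon}^{\xi}H'+w\int_\xi^{\xi+\varepsilon}H' .
$$

By (8), $H'$ is bounded near $-\infty$. The argument just used for $p$ now shows that $H'\ge0$ on $(-\infty,-R]$.

*Right tail.* Suppose there is a first point $\xi>2R$ with $H(\xi)=1$. Let $d=y^*(\xi-\varepsilon)\le\delta$. By (6), $y^*(\xi)\le d^2<d$. Since $y$ decreases on $[\xi-\varepsilon,\xi]$, it follows that $d=y(\xi-\varepsilon)$. Using (6) again,

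$$y(\xi)\le d^2(1-e^{-\varepsilon})+d^4 .$$

Therefore $H(\xi)\ge(1-e^{-\varepsilon}+\delta^2)^{-1}-\delta>1$, a contradiction. ∎

**Lemma 7.** *Every admissible pulse has $\mu\le2$. For $\kappa=0$ there is exactly one normalized admissible pulse:*

$$
\mu=2,\qquad y(\xi)=4e^\xi\exp(-e^\xi). \tag{10}
$$

*Proof.* Put $\tau=e^\xi$, $h(\tau)=H/\tau$ and $\gamma(\tau)=\Gamma/\tau$. Since $\gamma=a_-^2/(\mu^2a)$ and $\gamma-h=\kappa\mu a_+$, both functions extend continuously to τ = 0. Also $\gamma\ge h>0$ for τ > 0. The second line of (8) becomes

$$
\frac{dh}{d\tau}=\gamma\Big(h(\tau)-\frac2\mu h(\tau/\mu)\Big)+\mu(\gamma-h)\,h(\mu\tau). \tag{11}
$$

In particular, $h\in C^1[0,\infty)$.

Suppose μ > 2. At a maximum point of $h$ on any interval $[0,\tau_1]$, (11) gives $dh/d\tau\ge(1-2/\mu)h^2>0$. That point must be $\tau_1$. So this Riccati inequality holds for all τ > 0, and $h$ becomes infinite at a finite τ. This is a contradiction.

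Now let κ = 0, so that $\gamma=h$ and $h(0)>0$. If μ < 2, the same argument at minimum points gives $dh/d\tau\le-(2/\mu-1)h^2$. Then $H=\tau h$ is bounded, which contradicts the decay in Lemma 4.

Hence μ = 2 and $dh/d\tau=h(\tau)\big(h(\tau)-h(\tau/2)\big)$. Gronwall's inequality for $\sup_{[0,\tau]}|h-h(0)|$ shows that $h$ is constant. The normalization gives $H=e^\xi$, so $y=Ce^\xi\exp(-e^\xi)$. This non-zero function solves (4) exactly when $C=4$. ∎

The next lemma shows that admissible pulses cannot degenerate. In particular, μ stays away from 1.

**Lemma 8 (compactness).** *Every sequence of normalized admissible pulses has a subsequence that converges uniformly, together with its parameters, to a normalized admissible pulse.*

*Proof.* **Step 1: uniform estimates.** Let $M=y(0)=\max y$. By (9), $M^2\le(1-\kappa)M^3$. Since $y'\le y$ and $y'(0)=0$, we also have

$$\mu^{-2}M^2\le y(-\varepsilon)^2\le M+\kappa M^2.$$

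Using $\kappa\le\mu^{-3}$ and μ ≤ 2, we obtain

$$
1\le(1-\kappa)M\le\frac{1-\kappa}{\mu^{-2}-\kappa}\le\mu^2+\mu+1\le7 .
$$

Let $b>0$ be the point where $(1-\kappa)y(b)=1/2$, and define

$$Z(r)=(1-\kappa)\,y(b+\varepsilon r),\qquad \beta=\frac{\varepsilon}{1-\kappa}.$$

In this proof, $Z_\pm=Z(\cdot\pm1)$. We have $0<Z\le7$, $Z(0)=1/2$, $Z'\le\varepsilon Z$, and

$$
-Z'=\beta(Z_-^2-Z^2)+\beta\kappa Z(Z-Z_+)-\varepsilon Z(1-Z). \tag{12}
$$

Since $t\coth t$ is increasing for $t>0$,

$$
\beta(1+\kappa)\le\varepsilon\coth(3\varepsilon/2)\le\tfrac97\log2<0.9 . \tag{13}
$$

Suppose a solution of (12) is non-increasing on $[r,\infty)$, tends to 0, and has $Z(r)\le1$. Then $\int_r^\infty Z(Z-Z_+)\le Z(r)\int_r^{r+1}Z\le Z(r)^2$. Integrating (12) gives

$$
Z(r)\le\beta\int_{r-1}^rZ^2+\beta\kappa Z(r)^2 . \tag{14}
$$

In particular, our function $Z$ satisfies (14) for all $r\ge0$.

**Step 2: passage to a limit.** Given a sequence of pulses, the functions $Z_j$ are bounded in $C^2$ by (12). Pass to a subsequence along which $Z_j\to Z$ in $C^1_{\rm loc}$ and $(\varepsilon_j,\kappa_j,\beta_j)\to(\varepsilon,\kappa,\beta)$. For now we allow ε = 0 and κ = 1.

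The limit satisfies (12), $\beta(1+\kappa)<0.9$, $\varepsilon=\beta(1-\kappa)$ and $Z'\le\varepsilon Z$. On $[0,\infty)$ it is non-increasing and satisfies (14). Taking $r=0$ in (14) gives β > 0. The limit $\ell=Z(+\infty)\le1/2$ satisfies $\ell\le0.9\,\ell^2$, so ℓ = 0.

**Step 3: $Z$ is not non-increasing on all of $\mathbb R$.** Suppose it is, and let $c=Z(-\infty)\in[1/2,7]$.

If ε > 0, letting $r\to-\infty$ in (12) gives $c=1$. Then (14) holds for all $r$. Letting $r\to-\infty$ in (14) gives $1\le\beta(1+\kappa)$, a contradiction.

If ε = 0, then κ = 1 and $-Z'=\beta(Z_-^2-ZZ_+)$. Multiply by $Z$ and integrate over $\mathbb R$. The flux telescopes and gives $c^2/2=\beta c^3$, so $2\beta c=1$. On the other hand, integrating (12) itself gives

$$
c=\beta c^2+\beta\int_{\mathbb R} Z(Z-Z_+)<\beta c^2+\beta c\int_{\mathbb R}(Z-Z_+)=2\beta c^2=c .
$$

The inequality is strict because there is a point with $Z_+<Z=c/2$. This is again a contradiction.

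**Step 4: conclusion.** By Step 3, $Z'(r_0)>0$ for some $r_0<0$. Since $Z'\le\varepsilon Z$, we get ε > 0, and hence $\kappa\le e^{-3\varepsilon}<1$.

For some $\vartheta>0$ and all large $j$, we have $y_j'/y_j\ge\vartheta$ at the point $b_j+\varepsilon_jr_0$. This point must be negative, so $b_j$ is bounded. It also exceeds $r_0$, because $\varepsilon_j<1$. Admissibility then gives $y_j'/y_j\ge\vartheta$ on $(-\infty,r_0]$. Thus $y_j\le Ce^{\vartheta\xi}$ there, uniformly in $j$.

The right tails are uniformly small because they are monotone and $Z(+\infty)=0$. Along a further subsequence $b_j$ converges, and so $y_j$ converges uniformly to a pulse. That pulse is positive by Lemma 4, so $H_j\to H$ pointwise. It is therefore admissible and normalized. ∎

## 4. Crossing Onsager's scaling

### An analytic equation for pulses

Let $\varphi_t^\kappa$ be the local flow of $\dot x=Q_\kappa(x)$ on $c_0=c_0(\mathbb Z)$, and let $(Sx)_n=x_{n+1}$. Define

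$$
\mathcal R(x,\mu,\kappa)=\mu^{-1}S\varphi^\kappa_{1-1/\mu}(x),\qquad
F(x,\mu,\kappa)=\big(x-\mathcal R(x,\mu,\kappa),\ Q_\kappa(x)_0-x_0\big).
$$

The domain is the open set where $x\ne0$, μ > 1, |κ| < 1, and the flow exists up to time $1-1/\mu$. The vector field is a bounded polynomial, so $F$ is real-analytic with values in $c_0\times\mathbb R$.

For κ ≥ 0, the zeros of $F$ correspond to the pulses with $y'(0)=0$, through $x_n=y(n\varepsilon)$. One direction follows from (5). For the other, define

$$
Y(n-r)=\mu^{-r}\varphi^\kappa_{1-\mu^{-r}}(x)_n\qquad(n\in\mathbb Z,\ 0\le r<1). \tag{15}
$$

The function $y(\xi)=Y(\xi/\varepsilon)$ solves the differential equation in (4) off $\varepsilon\mathbb Z$. It vanishes at infinity because the orbit segment is compact in $c_0$. Its jumps are, up to sign, the entries of $x-\mathcal R$. So it is a pulse when $F=0$.

By (15) and the uniform continuity of pulses, convergence of zeros of $F$ is equivalent to uniform convergence of the pulses together with their parameters.

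For $x\in c_0$, the operator $Q_\kappa'(x)$ is compact, since it is tridiagonal with entries tending to zero. By the variational equation, $D_x\varphi_t^\kappa-\mathrm{Id}$ is compact. Hence $D_x\mathcal R-\mu^{-1}S$ is compact. As $\mathrm{Id}-\mu^{-1}S$ is invertible, $D_{(x,\mu)}F$ is Fredholm of index zero.

Let $\mathcal N$ be the set of zeros of $F$ at which $D_{(x,\mu)}F$ is invertible. Near a point of $\mathcal N$, the zero set is an analytic arc parametrized by κ. Let $p_0$ be the zero given by (10).

**Lemma 9.** *The point $p_0$ belongs to $\mathcal N$.*

*Proof.* Let $(\hat x,\hat\mu)$ lie in the kernel, and put $\hat\varepsilon=\hat\mu/2$. Differentiate (15) in this direction, and evaluate the result at $\xi/\varepsilon$. The jumps have zero derivative. We therefore obtain a bounded continuous function $v$ with $v(n\varepsilon)=\hat x_n$ and

$$v'=v-2y_-v_-+(\hat\varepsilon/\varepsilon)\,y' .$$

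The bounded function $g=v-(\hat\varepsilon/\varepsilon)\,\xi y'$ then satisfies

$$g'=g-2y_-g_-+2\hat\varepsilon\,y_-y_-' .$$

Variation of constants from $+\infty$ gives $g=O(|\xi|e^\xi)$ at $-\infty$. Substituting this bound back shows that $e^{-\xi}g$ has a limit at $-\infty$.

Write $g=y\,z(\tau)$ with $\tau=e^\xi$. Then $z$ is continuous on $[0,\infty)$. Since $y'=(1-\tau)y$ and $y_-^2=\tau y$,

$$\frac{dz}{d\tau}=z(\tau)-2z(\tau/2)+\hat\varepsilon(2-\tau).$$

By Gronwall's inequality, $z(0)$ determines $z$. Thus $z=\sum_k z_k\tau^k/k!$, where

$$
z_1=2\hat\varepsilon-z_0,\qquad z_2=-\hat\varepsilon,\qquad z_{k+1}=(1-2^{1-k})z_k\quad(k\ge2).
$$

The coefficients converge to $-\hat\varepsilon\prod_{i\ge1}(1-2^{-i})$, and $e^{-\tau}z(\tau)$ has the same limit as $\tau\to\infty$. The product is positive and $g=4\tau e^{-\tau}z$ is bounded. Hence $\hat\varepsilon=0$.

It follows that $z=z_0(1-\tau)$ and $v=z_0y'$. The linearization of the second component of $F$ says that $v'(0)=0$. Since $y''(0)=-4/e\neq0$, we get $z_0=0$. The kernel is trivial, and the index is zero. ∎

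The following is the local fact underlying analytic global bifurcation [3, 8].

**Lemma 10.** *Let $p$ be a zero of $F$ in $\overline{\mathcal N}$. Near $p$, the set $\overline{\mathcal N}$ equals $\mathcal N\cup\{p\}$ and consists of an even number of arcs that issue from $p$ and are otherwise disjoint.*

*Proof.* For $p\in\mathcal N$ this is the implicit function theorem. Otherwise, Lyapunov–Schmidt reduction replaces $F$ by an analytic germ $f:(\mathbb R^d\times\mathbb R,0)\to\mathbb R^d$. The set $\mathcal N$ becomes $\{f=0,\ J\ne0\}$, where $J$ is the Jacobian determinant in the first $d$ variables.

Complexify $f$. Among the finitely many irreducible components of $\{f=0\}$, keep those on which $J\not\equiv0$. Each is a curve, by the implicit function theorem. After shrinking the neighbourhood, these curves meet only at 0, and $J$ vanishes on them only at 0. Their non-zero real points are exactly $\mathcal N$.

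Complex conjugation permutes these curves. A curve that is not invariant has no non-zero real point. An invariant curve is parametrized homeomorphically by a disc, its normalization. Conjugation lifts to an antiholomorphic involution fixing the centre, which is $\zeta\mapsto\bar\zeta$ in a suitable local coordinate. Such a curve contributes exactly two real arcs. ∎

### Proof of Theorem 2

Let $\mathcal K$ be the set of zeros of $F$ given by normalized admissible pulses. It is compact by Lemma 8. Put

$$\mathcal G=\overline{\mathcal N\cap\mathcal K}\subset\mathcal K.$$

By Lemma 7, $p_0$ is the only point of $\mathcal K$ with κ = 0. By Lemmas 9 and 6, near $p_0$ the set $\mathcal G$ is a single arc with endpoint $p_0$, parametrized by κ ≥ 0.

(a) Suppose no point of $\mathcal N$ has η > 1. Let $p\in\mathcal G\setminus\{p_0\}$. All points of $\mathcal N$ sufficiently near $p$ have κ > 0 and η ≤ 1, so they lie in $\mathcal K$ by Lemma 6. By Lemma 10, near $p$ the set $\mathcal G$ consists of an even number of arcs issuing from $p$.

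Being compact, $\mathcal G$ is then a finite graph. It has exactly one vertex of odd degree, namely $p_0$. This is impossible, since the degrees of a finite graph have even sum.

So some point of $\mathcal N$ has η > 1, and in particular κ > 0. The implicit function theorem at that point gives the required interval.

(b) Suppose no point of $\mathcal G$ has $\kappa=\kappa_1$, where $0<\kappa_1\le1/8$. Then $\mathcal G\cap\{\kappa<\kappa_1\}$ is compact. On it η < 1, because μ ≤ 2. By Lemmas 6 and 10, it is again a finite graph whose only odd vertex is $p_0$. This is the same contradiction. ∎

## 5. From a pulse to viscous blow-up

We now prove Theorem 3. Fix the pulse and write $Q=Q_\kappa$. The hypothesis on α says that $1\le\sigma<\mu$. Let $X(t)$ be given by (5), and put $X=X(0)$ and $t_k=1-\mu^{-k}$.

If $x(t)$ solves (3) with viscosity $\nu_0$, then

$$
x_n^{(k)}(t)=\mu^{-k}x_{n+k}(t_k+\mu^{-k}t),\qquad 0\le t\le t_1, \tag{16}
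$$

solves (3) with viscosity $\nu_k=\nu_0(\sigma/\mu)^k$. This rescaling leaves $X(t)$ unchanged. For small $\nu_0$, we construct a solution with $x^{(k)}(0)\to X$.

### Step 1. The viscous return map

Set $\omega_n=1$ for $n\le0$ and $\omega_n=\mu^{n^2}$ for $n\ge0$. Let $E$ be the space of sequences with $\omega_nx_n\to0$ as $|n|\to\infty$, with norm $\|x\|=\sup_n\omega_n|x_n|$. Finitely supported sequences are dense in $E$, and $\|S\|\le1$. By Lemma 4, $X(\cdot)\in C([0,t_1];E)$.

Let $(Dx)_n=\sigma^nx_n$, and let $B$ be the symmetric bilinear map with $B(x,x)=Q(x)$. We have

$$
\sup_n\,(1+\sigma^{n+1})\Big(\frac{\omega_n}{\omega_{n-1}^2}+\frac{\omega_n}{\omega_{n+1}}\Big)<\infty .
$$

Hence $SD$ and the bilinear maps $B(x,z)$, $DB(x,z)$ and $B(Dx,z)$ are bounded on $E$. For $x\in E$, the operator $B(x,\cdot)$ is compact, since it has finite rank when $x$ is finitely supported.

The operators $e^{-\nu tD}$ form a strongly continuous contraction semigroup on $E$. Write a solution of (3) with datum $x$ as $e^{-\nu tD}x+\rho(t)$. Then ρ must satisfy

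$$
\rho(t)=\Psi_\nu(x,\rho)(t):=\int_0^te^{-\nu(t-t')D}\,Q\big(e^{-\nu t'D}x+\rho(t')\big)\,dt' .
$$

The map $\Psi_\nu$ is a bounded quadratic map from $E\times C([0,t_1];E)$ to $C([0,t_1];E)$. It is norm-Lipschitz in ν ≥ 0, by the bounds above and the inequality

$$|e^{-\nu t\sigma^n}-e^{-\nu't\sigma^n}|\le|\nu-\nu'|\,t\sigma^n .$$

The operator $Se^{-\nu t_1D}$ is norm-Lipschitz in ν for the same reason.

At ν = 0, $x=X$ and $\rho=X(\cdot)-X$, the Volterra operator $\mathrm{Id}-\partial_\rho\Psi_0$ is invertible. The implicit function theorem therefore gives, for $x$ near $X$ and small ν ≥ 0, a solution $x(\cdot)\in C([0,t_1];E)$ with

$$
\sup_{n,\ t\le t_1}|x_n(t)-X_n(t)|\le C(\|x-X\|+\nu). \tag{17}
$$

It also shows that the return map $\mathcal R_\nu(x)=\mu^{-1}Sx(t_1)$ has the form

$$
\mathcal R_\nu(X+z)=X+Lz+G_\nu(z),
$$

where $L=\mathcal R_0'(X)$, $\|G_\nu(0)\|\le C\nu$, and $\|G_\nu'(z)\|\to0$ as $(z,\nu)\to(0,0)$. As in Section 4, $L-\mu^{-1}S$ is compact.

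### Step 2. Choosing the datum

The spectrum of $L$ in $\{|\zeta|>1/\mu\}$ consists of isolated eigenvalues of finite multiplicity. Choose $\theta\in(\sigma/\mu,1)$ so that the circle $|\zeta|=\theta$ misses the spectrum.

Let $P_s$ and $P_u$ be the spectral projections for the inside and the outside of this circle. Then $P_u$ has finite rank. By density, there is a finite-dimensional space $W$ of finitely supported sequences that $P_u$ maps bijectively onto $P_uE$.

For a sequence $z=(z^k)_{k\ge0}$ in $E$, put $|z|_\theta=\sup_k\theta^{-k}\|z^k\|$. Given $\bar z\in E$ and a sequence $g$ with $|g|_\theta<\infty$, consider the linear problem

$$z^{k+1}=Lz^k+g^k,\qquad z^0\in\bar z+W .$$

To solve it, first set

$$P_uz^k=-\sum_{i\ge k}(L|_{P_uE})^{k-1-i}P_ug^i .$$

Let $z^0$ be the unique element of $\bar z+W$ with the prescribed value of $P_uz^0$. Then set

$$P_sz^k=L^kP_sz^0+\sum_{i<k}L^{k-1-i}P_sg^i .$$

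This solution depends linearly on $(\bar z,g)$. The spectral gap gives $|z|_\theta\le C(\|\bar z\|+|g|_\theta)$.

Now substitute $g^k=G_{\nu_k}(z^k)$, and note that $\nu_k\le\nu_0\theta^k$. For any sufficiently small δ > 0, the resulting map is a contraction of the ball $|z|_\theta\le\delta$, provided $\nu_0$ and $\|\bar z\|$ are small enough. Its fixed point satisfies

$$
X+z^{k+1}=\mathcal R_{\nu_k}(X+z^k),\qquad\|z^k\|\le\delta\theta^k,\qquad z^0\in\bar z+W .
$$

Let $W$ be supported in $[-N_0,N_0]$. Take $\delta<\min_{|n|\le N_0}X_n$, and take $\bar z_n=-X_n\mathbf 1_{\{|n|>N\}}$ with $N\ge N_0$ large. Then $X+z^0$ is non-negative and supported in $[-N,N]$.

Gluing the pieces by (16) gives a solution $x\in C([0,1);E)$ of (3) with this datum and viscosity $\nu_0$. It is non-negative by variation of constants. Gronwall's inequality for $\sup_{n<-N}|x_n|$ shows that $x_n\equiv0$ for $n<-N$. By (17),

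$$
|x_n(t)-X_n(t)|\le C(\mu\theta)^k\qquad(t_k\le t\le t_{k+1},\ n\in\mathbb Z). \tag{18}
$$

### Step 3. The spectrum at the blow-up time

By Lemma 4, $a$ is bounded, so

$$X_n(t)=\mu^na\big(n\varepsilon+\log(1-t)\big)\le C\mu^n .$$

Let $M_n=\sup_{t<1}x_n(t)$. Since $\dot x_n\le x_{n-1}^2$, each $M_n$ is finite, by induction from $n=-N$. For integers $n,\ell\ge0$, (18) gives

$$
\sup_{t\le t_{n+\ell}}x_n(t)\le C\mu^{n+\ell},\qquad
\int_{t_{n+\ell}}^1x_{n-1}\,dt\le C(\mu^{-\ell}+\theta^\ell).
$$

Fix ℓ so that the last bound is at most 1. Integrating $\dot x_n\le M_{n-1}x_{n-1}$ from $t_{n+\ell}$ gives $M_n\le C\mu^{n+\ell}+M_{n-1}$. Hence $M_n\le C\mu^n$.

By (3), $|\dot x_n|\le C\mu^{2n}$ for $n\ge0$. So $x_n(1^-)$ exists. Comparing it with $x_n(t_{n+\ell})$ and using (18), we find for every ℓ ≥ 0 that

$$
\big|\mu^{-n}x_n(1^-)-a(-\ell\varepsilon)\big|\le C\mu^{-\ell}+C\mu^\ell\theta^{n+\ell}.
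$$

Let $n\to\infty$ and then $\ell\to\infty$. This gives $\mu^{-n}x_n(1^-)\to a(-\infty)>0$.

Finally, for $b>0$ set

$$u_n(t)=b\,\Lambda^{-n-2}\,x_{n-N}(bt).$$

This solves (1) with viscosity $b\nu_0\sigma^{-N}$ on $[0,T)$, where $T=1/b$. If the prescribed ν is positive, take $\nu_0>0$ and choose $b$ to match it. If ν = 0, take $\nu_0=0$ and $b=1$.

The solution is smooth on $[0,T)$ by the definition of $E$. Since $\mu/\Lambda=\Lambda^{-s}$, it satisfies (2). This proves Theorem 3, and with it Theorem 1. ∎

## 6. A consequence for the tree model

The model of [1], on a tree in which every node has $N_*$ children, is

$$
\dot U_j=-\nu2^{\gamma|j|}U_j+2^{\chi|j|}U_{\bar\jmath}^2-\sum_{k\text{ child of }j}2^{\chi|k|}U_jU_k .
$$

Here $|j|$ is the generation of $j$ and $\bar\jmath$ is its parent. Put $\Lambda=2^\chi/\sqrt{N_*}$ and $2^\gamma=\Lambda^{2\alpha}$. By the lifting in [1, §4], $U_j=N_*^{-(|j|+2)/2}u_{|j|}$ solves the unforced tree model whenever $u$ solves (1).

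Theorem 1 therefore gives finite-time blow-up on the tree, from finitely supported non-negative data, for $\Lambda\in I$ and $1/3\le\alpha\le\alpha_0$. These parameters lie in the range where [1] proves that the forced viscous stationary solution is smooth. So the regularity threshold for stationary solutions is not, in general, the threshold for the evolution.
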